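\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\newcommand\m{{\mathfrak m}}
\newcommand\n{{\mathfrak n}}
\newcommand\p{{\mathfrak p}}
\newcommand\sX{{\mathcal X}}
\newcommand\sO{{\mathcal O}}

\begin{document}
\title{Local Rings of Finite Buchsbaum Type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $R$ be a complete local ring of dimension $d\geq 3$ with a maximal Cohen-Macaulay module. We prove that $R$ has only
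finitely many indecomposable maximal Buchsbaum modules if and only if it has multiplicity one and embedding dimension at most
$d+1$. This carries Goto's classification of surface singularities to all higher dimensions, with no restriction on the
characteristic or the residue field. We also separate the tame rings from the wild ones. Some existence hypothesis is
necessary: in each dimension $d\geq 3$ there are complete normal domains with no maximal Buchsbaum module.
\end{abstract}

\section*{Introduction}

Over a regular local ring of dimension $d$, every maximal Buchsbaum module is a direct sum of syzygies of the residue field.
This was proved by Eisenbud and Goto (\cite{E-G}) for graded modules and by Goto (\cite{G1}) in general. A regular local ring
thus has exactly $d$ indecomposable maximal Buchsbaum modules, and one asks which other rings have only finitely many. Such
rings are said to have finite Buchsbaum type. Goto and Nishida (\cite{G-N}) showed that a complete Cohen-Macaulay ring of
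finite Buchsbaum type and dimension at least two is regular, provided that it has an algebraically closed coefficient field of
characteristic not two. Under hypotheses on the residue field, Goto removed the Cohen-Macaulay assumption for curves
(\cite{G3}) and for surfaces (\cite{G2}). For surfaces the answer is that the multiplicity is one and the embedding dimension
is at most three. The problem in higher dimensions goes back to that paper. Nishida (\cite{N2}) produced in each dimension $d$
a ring which is not Cohen-Macaulay and has exactly $d+1$ indecomposable maximal Buchsbaum modules. We know of no
classification for $d\geq 3$ beyond the theorem of Goto and Nishida.

Here we solve the problem for all complete local rings of dimension $d\geq 3$ which have a maximal Cohen-Macaulay module.
Such a ring has finite Buchsbaum type exactly when its multiplicity is one and its embedding dimension is at most $d+1$.
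Otherwise it has indecomposable maximal Buchsbaum modules of arbitrarily large multiplicity. In particular, the only domains
of finite Buchsbaum type among these rings are the regular ones.

When the ring is not Cohen-Macaulay, the syzygies of the residue field need not be Buchsbaum, and so the usual supply of
modules is missing. In Section 1 we use instead the first module of Koszul cycles of a maximal Cohen-Macaulay module. We keep
its intermediate local cohomology fixed and extend it by vector spaces, along certain elements of $\Ext^1$ which we call
Buchsbaum classes. The construction of large indecomposable modules as extensions of $N^n$ by a vector space is due to
Nishida (\cite{N1}), whose modules are Buchsbaum when $N$ is Cohen-Macaulay. Extending along a distinguished part of
$\Ext^1$, so as to preserve intermediate cohomology, is also how Malaspina and Rao (\cite{M-R}) construct bundles on ACM
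varieties. The new point is Theorem \ref{cycles}: when $d\geq 3$, the Koszul boundaries can be recovered from the module
structure of the cycles, and a single non-linear relation then yields many Buchsbaum classes.

Section 2 contains the classification (Theorem \ref{main}). When there is an algebraically closed coefficient field and every
component of dimension $d$ has a maximal Cohen-Macaulay module, we obtain a trichotomy (Theorem \ref{tri}). The rings of
multiplicity one and embedding dimension $d+2$ are tame, and all remaining rings of infinite type are wild.

In Section 3 we turn to the existence hypothesis. Complete domains without maximal Cohen-Macaulay modules were found in 2026
(\cite{Ch}, \cite{OAI}; see the survey \cite{An}). From an inequality of Anghel and Chindea (\cite{A-C}), we deduce that there
are even complete normal domains without maximal Buchsbaum modules. They have finite Buchsbaum type for a trivial reason, so
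the classification is false for $d\geq 3$ if nothing is assumed. We do not decide the case of a ring which has maximal
Buchsbaum modules but no maximal Cohen-Macaulay module.

\section{Buchsbaum classes and Koszul cycles}

Let $(R,\m,k)$ be a complete noetherian local ring of dimension $d\geq 3$, with embedding dimension $v$ and multiplicity
$e(R)$. By Cohen's theorem, $R$ is a quotient of a complete regular local ring $Q$ of dimension $v$. Modules are finitely
generated, and $\ell$ denotes length. Since $R$ is complete, indecomposable modules have local endomorphism rings. MCM stands
for maximal Cohen-Macaulay, and an MCM module is non-zero.

A module $N$ of dimension $d$ is \emph{maximal Buchsbaum} if
$$ I(y;N)=\ell(N/yN)-e(y;N)$$
is the same for all systems of parameters $y=y_1,\dots,y_d$ of $N$. By prime avoidance, a parameter ideal of $N$ agrees modulo
the annihilator of $N$ with a parameter ideal of $R$. Hence it is enough to test systems of parameters of $R$. In terms of
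Koszul homology, Serre's formula for the multiplicity gives
\begin{equation}\label{serre}
I(y;N)=\sum_{i\geq 1}(-1)^{i-1}\ell(H_i(y;N)).
\end{equation}
We use the following standard properties of a maximal Buchsbaum module $N$ (\cite{S-V}, Chapter I).
\begin{enumerate}
\item[(B1)] $\m H^i_\m(N)=0$ for $i<d$, and $H^0_\m(N)\cap yN=0$ for every system of parameters $y$ of $N$.
\item[(B2)] $N/H^0_\m(N)$ is Buchsbaum, and all its associated primes have dimension $d$.
\item[(B3)] Direct summands of $N$ of dimension $d$ are Buchsbaum. So is the quotient of $N$ by part of a system of parameters.
\end{enumerate}

\begin{definition} An element of $\Ext^1_R(N,k)$ will be called a Buchsbaum class if its connecting homomorphism
$H_1(y;N)\to H_0(y;k)=k$ is zero for every system of parameters $y$ of $R$. The space of Buchsbaum classes is denoted $\sX(N)$.
\end{definition}

The pullback of a Buchsbaum class is a Buchsbaum class. Thus $\sX$ is an additive functor and $\sX(N)$ is a right module of
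finite length over $\End(N)$. If $M$ is MCM, then $\sX(M)=\Ext^1_R(M,k)$.

\begin{lemma}\label{ext} Let $N$ be maximal Buchsbaum, and let $0\to k^b\to E\to N\to 0$ be an extension whose $b$ components
are Buchsbaum classes. Then $E$ is maximal Buchsbaum.
\end{lemma}
\begin{proof} The sequence stays exact modulo any system of parameters $y$ of $R$, and $e(y;E)=e(y;N)$. Hence
$I(y;E)=I(y;N)+b$.
\end{proof}

A module is uniserial if its submodules are totally ordered by inclusion. The next statement adapts the construction of
\cite{N1} to Buchsbaum classes.

\begin{proposition}{\bf(Existence)}\label{exist} Let $N$ be an indecomposable maximal Buchsbaum module of positive depth.
If $\sX(N)$ is not uniserial over $\End(N)$, then for every $n\geq 2$ there is an indecomposable maximal Buchsbaum module $E$
with $E/H^0_\m(E)\cong N^n$.
\end{proposition}
\begin{proof} Let $\Lambda=\End(N)$ and let $D$ be its residue division ring, which contains $k$. If $X_1,X_2$ are incomparable
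submodules of $\sX(N)$, then $(X_1+X_2)/(X_1\cap X_2)$ is a direct sum of two non-zero modules. So there are submodules
$X''\subset X'$ with $X'/X''\cong D^2$. Choose $\xi,\eta\in X'$ lifting a basis of $D^2$. Let $\pi_i:N^n\to N$ be the
projections, and let
$$0\to k^{n-1}\to E\to N^n\to 0$$
be the extension with components $\xi\pi_i+\eta\pi_{i+1}$, $1\leq i\leq n-1$. By Lemma \ref{ext}, $E$ is maximal Buchsbaum.
Since $N$ has positive depth, $H^0_\m(E)=k^{n-1}$.

Let $f$ be an idempotent endomorphism of $E$. It induces a matrix $(c_{ij})$ over $k$ on $k^{n-1}$ and a matrix $(a_{ij})$
over $\Lambda$ on $N^n$. The push-out of the extension by the first equals its pullback by the second. Setting
$c_{i0}=c_{in}=0$, this says that
$$\xi c_{ij}+\eta c_{i,j-1}=\xi a_{ij}+\eta a_{i+1,j}\qquad (1\leq i\leq n-1,\ 1\leq j\leq n).$$
Reducing modulo $X''$, we get $\bar a_{ij}=c_{ij}$ and $\bar a_{i+1,j}=c_{i,j-1}$ in $D$. So $(\bar a_{ij})$ is constant along
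diagonals, and its first and last columns vanish off the main diagonal. Hence $(\bar a_{ij})$ and $(c_{ij})$ are both
multiplication by one scalar, which is $0$ or $1$. Replacing $f$ by $1-f$, we may assume that it is $0$. Then $(a_{ij})$ is
an idempotent in the radical of the matrix ring over $\Lambda$, so it is zero. Thus $f$ maps $E$ into $k^{n-1}$ and kills
$k^{n-1}$, and $f=f^2=0$.
\end{proof}

To apply this to a module which is not MCM, we need a way of finding Buchsbaum classes.

\begin{definition} For a module $N$, let $\langle N\rangle$ be the submodule generated by $\m N$ and by the coefficients $n_j$
of all relations $y_1n_1+\dots+y_dn_d=0$, where $y$ runs over the systems of parameters of $R$. We put
$$C(N)=\{\,n\in N \mid \m n\subseteq \m\langle N\rangle\,\}\big/\langle N\rangle .$$
\end{definition}

Both constructions are additive functors of $N$, and $C(N)$ is a subspace of the vector space $N/\langle N\rangle$.

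\begin{proposition}\label{classes} If $C(N)\neq 0$, then the $\End(N)$-module $\sX(N)$ has a semisimple subquotient of
length $v$.
\end{proposition}
\begin{proof} Write $\bar N=N/\langle N\rangle$. By the definition of $\langle N\rangle$, the map
$H_1(y;N)\to H_1(y;\bar N)=\bar N^d$ is zero for all $y$. So the image $X$ of $\Ext^1_R(\bar N,k)\to\Ext^1_R(N,k)$ consists
of Buchsbaum classes.

An extension $0\to k\to G\to\bar N\to 0$ is classified by the pairing $\m/\m^2\otimes\bar N\to k$ given by multiplication in
$G$, and every pairing occurs. Suppose that its pullback to $N$ splits, so that $N\to\bar N$ lifts to $s:N\to G$. Then
$s(\langle N\rangle)\subseteq k$, hence $s(\m\langle N\rangle)=0$. If $n$ represents an element of $C(N)$, it follows that
$\m s(n)=0$. Thus the pairing vanishes on $\m/\m^2\otimes C(N)$. Restriction of pairings therefore gives a surjection of
$\End(N)$-modules
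$$X\longrightarrow \Hom_k(\m/\m^2\otimes C(N),k)\cong \Hom_k(C(N),k)^{v}.$$
Now take a simple quotient of each of the $v$ summands.
\end{proof}

Fix minimal generators $x=x_1,\dots,x_v$ of $\m$ such that any $d$ of them form a system of parameters. They are found one at
a time, by choosing $x_j$ outside $(x_1,\dots,x_{j-1})+\m^2$ and outside finitely many non-maximal primes. For an MCM module
$M$, consider the Koszul complex
$$K(x;M):\qquad \dots\to K_2\xrightarrow{\partial}K_1\xrightarrow{\partial}M\to 0,\qquad K_i={\textstyle\bigwedge^i} R^v\otimes M .$$
We write $e_1,\dots,e_v$ for the basis of $R^v$, and $B\subseteq Z\subseteq K_1$ for the boundaries and the cycles in degree
one. Then $\m Z\subseteq B\subseteq Z\cap\m K_1$, and $H_i(x;M)=\Tor_i^Q(M,k)$. We will say that $M$ has \emph{linear
relations} if $Z\cap \m K_1=B$. This does not depend on the choice of minimal generators.

\begin{theorem}{\bf(Koszul cycles)}\label{cycles} Let $M$ be an MCM module.
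\begin{enumerate}
\item $Z$ and its non-zero direct summands are maximal Buchsbaum of positive depth.
\item $\langle Z\rangle=B$.
\item If $M$ does not have linear relations, then $Z$ has an indecomposable summand $N$ for which $\sX(N)$ has a semisimple
subquotient of length $v$.
\end{enumerate}
\end{theorem}
\begin{proof} Let $y$ be a system of parameters of $R$. It is a regular sequence on $M$ and on $K_1=M^v$.
\begin{enumerate}
\item The module $Z$ is non-zero, since it contains $B$. Every non-zero submodule of $K_1$ has dimension $d$ and positive
depth. The sequences
$$0\to Z\to K_1\to\m M\to 0,\qquad 0\to\m M\to M\to M/\m M\to 0$$
give $H_i(y;Z)\cong H_{i+2}(y;M/\m M)$ for $i\geq 1$. This has length $\binom d{i+2}\ell(M/\m M)$, whatever $y$ is. Now
apply (\ref{serre}) and (B3).

\item We first show that $Z\cap yK_1\subseteq B$. Let $z=\sum_j y_jw_j$ be a cycle, with $w_j\in K_1$. Choose
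$\eta_j\in R^v$ with $\partial\eta_j=y_j$. Since $\partial(\eta_j\wedge w_j)=y_jw_j-\eta_j\otimes\partial w_j$, we have
$z\equiv\sum_j\eta_j\otimes\partial w_j$ modulo $B$. From $\sum_j y_j\partial w_j=0$ we get
$\partial w_j=\sum_l y_lm_{jl}$, with $(m_{jl})$ an alternating matrix of elements of $M$. Hence
$$\sum_j\eta_j\otimes\partial w_j=\sum_{j<l}(y_l\eta_j-y_j\eta_l)\otimes m_{jl}
=\partial\Big(\sum_{j<l}\eta_l\wedge\eta_j\otimes m_{jl}\Big),$$
and $z\in B$.

If $\sum_j y_jz_j=0$ with $z_j\in Z$, then each $z_j$ lies in $yK_1$, because $y$ is regular on $K_1$. So $z_j\in B$. As
$\m Z\subseteq B$, this proves that $\langle Z\rangle\subseteq B$.

Conversely, $B$ is generated by the elements $b_{ij}=\partial(e_i\wedge e_j\otimes m)$ with $m\in M$. Given $m$ and $i\neq j$,
pick a third index $l$. From $\partial^2(e_i\wedge e_j\wedge e_l\otimes m)=0$ we obtain
$$x_ib_{jl}-x_jb_{il}+x_lb_{ij}=0 .$$
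Since $d\geq 3$, the elements $x_i,x_j,x_l$ are part of a system of parameters. Thus $b_{ij}\in\langle Z\rangle$.

\item Let $z\in Z\cap\m K_1$, $z\notin B$. Then $e_i\wedge z\in\m K_2$, so $x_iz=\partial(e_i\wedge z)$ lies in $\m B$ for
each $i$. By part 2, $z$ gives a non-zero element of $C(Z)$. Hence $C(N)\neq 0$ for some indecomposable summand $N$ of $Z$,
and Proposition \ref{classes} applies. \qedhere
\end{enumerate}
\end{proof}

For a module with linear relations we use the Buchsbaum classes of the module itself. Put $\beta_i=\dim_k\Tor^Q_i(M,k)$.

\begin{proposition}\label{linear} Let $M$ be an MCM module with linear relations.
\begin{enumerate}
\item $\sX(M)$ is the $k$-dual of $H_1(x;M)$ as a module over $\End(M)$. In particular, it has dimension $\beta_1$.
\item If $\sX(M)$ is uniserial, then $\beta_1\leq\beta_0$.
\item If $\beta_1\leq\beta_0$, then $v\leq d+1$.
\end{enumerate}
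\end{proposition}
\begin{proof}
\begin{enumerate}
\item $\sX(M)=\Ext^1_R(M,k)$ is dual to $\Tor_1^R(M,k)=\ker(\m\otimes M\to M)$. This kernel is $Z/Z'$, where $Z'$ is the
image in $K_1$ of $\ker(R^v\to\m)\otimes M$. We have $B\subseteq Z'$. Since the $x_i$ are minimal generators,
$Z'\subseteq Z\cap\m K_1=B$. So $\Tor_1^R(M,k)=Z/B$.
\item By hypothesis, $Z/B$ is an $\End(M)$-submodule of $K_1/\m K_1=(M/\m M)^v$. If it is uniserial and non-zero, its socle
is simple. One of the $v$ projections to $M/\m M$ is non-zero on this socle, hence injective on $Z/B$.
\item We may assume that $v>d$. Then $M$ is a torsion $Q$-module, so in its minimal presentation the map
$Q^{\beta_1}\to Q^{\beta_0}$ has rank $\beta_0$. If $\beta_1\leq\beta_0$, this map is injective. The Auslander-Buchsbaum
formula then gives $d=v-1$. \qedhere
\end{enumerate}
\end{proof}

\begin{example}\label{two} Both cases occur.
\begin{enumerate}
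\item Let $R$ be Cohen-Macaulay and $M=R$. Then $Z\subseteq\m K_1$. So $M$ has linear relations if and only if $H_1(x;R)=0$,
that is, if and only if $R$ is regular.
\item Let $S=k[[a,b,c]]$, $J=(a^2,b,c)S$ and $R=k+J$. Here $\m=J$ and $v=6$. For the MCM module $M=S$, a change of basis over
$S$ turns $K(x;M)$ into the Koszul complex of $a^2,b,c,0,0,0$. Hence $M$ has linear relations and $H_1(x;M)\cong(S/J)^3$,
which is not uniserial.
\end{enumerate}
\end{example}

\section{Finite, tame and wild rings}

We begin with the rings of multiplicity one, where the maximal Buchsbaum modules can be listed. The starting point is the
structure theorem of \cite{G1}.

\begin{theorem}{\bf(Goto)}\label{goto} Let $S$ be a regular local ring of dimension $d$, and let $E_i$ be the $i$-th syzygy of
its residue field. The indecomposable maximal Buchsbaum $S$-modules are $E_1,\dots,E_d=S$. Every maximal Buchsbaum
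$S$-module is a direct sum of copies of $E_0,\dots,E_d$.
\end{theorem}

Suppose that $e(R)=1$. By the associativity formula, $R$ has a single prime $\p$ of dimension $d$, the ring $R_\p$ is a field,
and $S=R/\p$ has multiplicity one. By Nagata's criterion (\cite{Na}, 40.6), the complete domain $S$ is regular. The kernel of
$Q\to S$ is therefore generated by part of a regular system of parameters, and $\p/\m\p$ has dimension $c=v-d$.

For a vector space $W$ we have
$$\Ext^1_R(S^a,W)=\Hom_k(\p/\m\p\otimes k^a,W).$$
An element on the right is a representation $V$ of the quiver with two vertices and $c$ parallel arrows, with $k^a$ at the
source and $W$ at the sink. Let $S(V)$ be the corresponding extension of $S^a$ by $W$. It is maximal Buchsbaum when $a>0$,
by Lemma \ref{ext}.

\begin{proposition}\label{one} Suppose that $e(R)=1$. The indecomposable maximal Buchsbaum $R$-modules are
$E_1,\dots,E_{d-1}$ and the modules $S(V)$, where $V$ is an indecomposable representation with $a>0$. Non-isomorphic
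representations give non-isomorphic modules.
\end{proposition}
\begin{proof} Let $N$ be maximal Buchsbaum and $W=H^0_\m(N)$. By (B2), $N/W$ embeds in its localization at $\p$, so it is an
$S$-module. By Theorem \ref{goto},
$$N/W\cong S^a\oplus\bigoplus_{i=1}^{d-1}E_i^{h_i}.$$
Let $y_1,\dots,y_d\in R$ lift a regular system of parameters of $S$. Suppose that $\sum_l y_ln_l\in W$, with $n_l\in N$. Then
$\sum_l y_ln_l=0$ by (B1). For $t\in\p$, replacing $y_j$ by $y_j+t$ gives another system of parameters $y'$ of $N$, and
$tn_j=\sum_l y'_ln_l$ lies in $W\cap y'N=0$. So $\p n_j=0$ for each $j$.

For $1\leq i<d$, the $R$-module $E_i$ has generators $g_J$, indexed by the subsets of $\{1,\dots,d\}$ of size $i$. Its
relations are $\p g_J=0$ and the Koszul relations $\sum_{j\in J'}\pm y_jg_{J'\setminus\{j\}}=0$ for $|J'|=i+1$. Each
generator occurs in a Koszul relation. By the previous paragraph, arbitrary lifts of the $g_J$ to $N$ satisfy all these
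relations. Hence each summand $E_i$ lifts to $N$, and $N\cong S(V)\oplus\bigoplus E_i^{h_i}$ for some $V$.

A homomorphism $S(V)\to S(V')$ preserves $H^0_\m$, and so induces a morphism $V\to V'$. Every morphism of representations
arises in this way: lift its source component to a map of free $S$-modules, and use the equality of the resulting push-out
and pullback. By Nakayama's lemma, a homomorphism which induces an isomorphism of representations is an isomorphism. It
follows that $S(V)$ determines $V$, and that $S(V)$ is indecomposable exactly when $V$ is.
\end{proof}

The next lemma deals with embedding dimension $d+1$.

\begin{lemma}\label{hyp} Suppose that $v\leq d+1$ and that every Cohen-Macaulay quotient ring of $R$ of dimension $d$ is
regular. Then $e(R)=1$.
\end{lemma}
\begin{proof} We may assume that $v=d+1$. Since $Q$ is factorial, the kernel of $Q\to R$ is $fI$, where $f$ is a non-zero
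non-unit and $I$ lies in no prime of height one. The ring $Q/(f)$ is a Cohen-Macaulay quotient of $R$, so it is regular.
The kernel of $R\to Q/(f)$ has dimension less than $d$. Hence $e(R)=e(Q/(f))=1$.
\end{proof}

\begin{theorem}{\bf(Classification)}\label{main} Let $R$ be a complete noetherian local ring of dimension $d\geq 3$ which has an
MCM module. The following are equivalent.
\begin{enumerate}
\item $R$ has finite Buchsbaum type.
\item The indecomposable maximal Buchsbaum $R$-modules have bounded multiplicity.
\item $e(R)=1$ and $v\leq d+1$.
\end{enumerate}
In this case there are exactly $v$ indecomposable maximal Buchsbaum modules.
\end{theorem}
\begin{proof} Assume 3 and apply Proposition \ref{one}. If $c=0$, the only module $S(V)$ in the list is $S$. If $c=1$, there
are two, namely $S$ and $R/\m\p$. This gives 1 and the count. Clearly 1 implies 2.

Assume 2. By Proposition \ref{exist}, $\sX(N)$ is uniserial for every indecomposable maximal Buchsbaum module $N$ of positive
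depth. By Theorem \ref{cycles}, every MCM module has linear relations. Proposition \ref{linear}, applied to an indecomposable
MCM module, now gives $v\leq d+1$.

Condition 2 passes to every quotient ring $R'$ of dimension $d$. So every MCM module over $R'$ has linear relations over $R'$.
If $R'$ is Cohen-Macaulay, it is regular by Example \ref{two}. Lemma \ref{hyp} completes the proof.
\end{proof}

\begin{corollary}\label{domain} A complete local domain of dimension at least three which has an MCM module has finite
Buchsbaum type if and only if it is regular. The same holds for complete Cohen-Macaulay local rings of dimension at least
three.
\end{corollary}
\begin{proof} These rings are unmixed, so they are regular if they have multiplicity one (\cite{Na}, 40.6).
\end{proof}

\begin{remark}\
\begin{enumerate}
\item The non-regular rings in Theorem \ref{main} are the rings $Q/fI$, where $Q$ is regular of dimension $d+1$, $f$ is part
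of a regular system of parameters, and $I$ is a proper ideal of height at least two. The count $d+1$ agrees with that in
Nishida's examples (\cite{N2}).
\item The MCM module in the theorem need not have full support.
\item The hypothesis $d\geq 3$ enters in the inclusion $B\subseteq\langle Z\rangle$. For $d=2$, the module $Z$ is MCM and
$\langle Z\rangle=\m Z$.
\end{enumerate}
\end{remark}

For the rest of this section, assume that $k$ is algebraically closed and that $R$ contains $k$ as a coefficient field. We
call $R$ \emph{Buchsbaum wild} if there is an exact $k$-linear functor from finite-dimensional modules over the free algebra
$k\langle s,t\rangle$ to $R$-modules which takes non-zero modules to maximal Buchsbaum modules, preserves indecomposability,
and takes non-isomorphic modules to non-isomorphic modules.

Let $N=N_1\oplus\dots\oplus N_r$, where the $N_a$ are pairwise non-isomorphic indecomposable maximal Buchsbaum modules of
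positive depth. Let $X_0\subset\dots\subset X_u$ be a chain of $\End(N)$-submodules of $\sX(N)$ with semisimple quotients,
and let $X_{i,a}$ be the component of $X_i$ in $\sX(N_a)$. The \emph{quiver of the chain} has sources $a=1,\dots,r$, sinks
$i=1,\dots,u$, and $\dim_k X_{i,a}/X_{i-1,a}$ arrows from $a$ to $i$.

\begin{lemma}\label{wild} If the quiver of such a chain is connected and is neither Dynkin nor Euclidean, then $R$ is Buchsbaum
wild.
\end{lemma}
\begin{proof} Attach to the arrows $\alpha:a\to i$ classes $\xi_\alpha\in X_{i,a}$ which lift a basis of $X_{i,a}/X_{i-1,a}$.
For a representation $V=(V_a,W_i,f_\alpha)$, put $N_V=\bigoplus N_a\otimes_kV_a$ and $W=\bigoplus W_i$. Let
$$0\to W\to E(V)\to N_V\to 0$$
be the extension with class $\epsilon=\sum\xi_\alpha\otimes f_\alpha$. It is obtained from fixed extensions of the $N_a$ by
tensoring with the $V_a$ and pushing out along the $f_\alpha$. So $E$ is an exact functor. By Lemma \ref{ext}, $E(V)$ is
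maximal Buchsbaum if $N_V\neq 0$.

Consider only representations with no simple summand at a sink, so that each $W_i$ is spanned by the images of the
$f_\alpha$. The subspaces $X_i(V)=\bigoplus_a X_{i,a}\otimes V_a^*$ of $\sX(N_V)$ are preserved by pullback along any map
$N_V\to N_{V'}$. The map $W^*\to\sX(N_V)$ defined by $\epsilon$ sends $W_i^*$ into $X_i(V)$, injectively modulo
$X_{i-1}(V)$. Hence the preimage of $X_i(V)$ is $W_1^*\oplus\dots\oplus W_i^*$.

A homomorphism $g:E(V)\to E(V')$ induces $g_0:W\to W'$ and $\bar g:N_V\to N_{V'}$, with $g_0\epsilon=\epsilon'\bar g$. By
the last paragraph, the dual of $g_0$ respects the filtrations, and so $g_0$ induces maps $W_i\to W_i'$. Reducing $\bar g$
modulo the radical gives maps $V_a\to V'_a$. Since the radical acts as zero on $X_i/X_{i-1}$, these maps together form a
morphism $V\to V'$. This assignment is additive and respects identities and composition. Thus $E(V)\cong E(V')$ implies
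$V\cong V'$. If an idempotent $g$ induces the zero morphism, then $g_0$ is nilpotent and $\bar g$ is in the radical, so
$g=0$. Thus $E(V)$ is indecomposable when $V$ is.

Finally, for a quiver as in the statement, there is an exact fully faithful functor from finite-dimensional
$k\langle s,t\rangle$-modules to its representations (\cite{S-S}, Chapter XVIII). Every non-zero finite-dimensional
$k\langle s,t\rangle$-module has a non-split self-extension, and a simple representation of our quiver has none. So no
representation in the image has a simple summand, and we may compose this functor with $E$.
\end{proof}

\begin{theorem}{\bf(Trichotomy)}\label{tri} Let $R$ be a complete noetherian local ring of dimension $d\geq3$ with an
algebraically closed coefficient field. Assume that $R/\p$ has an MCM module for every prime $\p$ of dimension $d$.
\begin{enumerate}
\item If $e(R)=1$ and $v\leq d+1$, then $R$ has finite Buchsbaum type.
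\item If $e(R)=1$ and $v=d+2$, then $R$ is tame: apart from $E_1,\dots,E_{d-1}$, its indecomposable maximal Buchsbaum modules
correspond to the indecomposable pencils of linear maps with non-zero source.
\item In all other cases $R$ is Buchsbaum wild.
\end{enumerate}
\end{theorem}
\begin{proof} The first two parts are contained in Proposition \ref{one}. Suppose that $R$ is not Buchsbaum wild. We must show
that $e(R)=1$ and $v\leq d+2$.

A quiver with $v\geq 3$ parallel arrows is excluded by Lemma \ref{wild}. So by Theorem \ref{cycles}, every MCM module has
linear relations. The same holds over each quotient ring of dimension $d$, and hence the Cohen-Macaulay quotients of
dimension $d$ are regular. If $v\leq d+1$, Lemma \ref{hyp} applies. Assume from now on that $v\geq d+2$.

Let $M$ be an indecomposable MCM module. By Proposition \ref{linear}, $\beta_1>\beta_0$ and $\sX(M)$ is not uniserial. So
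$\sX(M)$ has a semisimple subquotient of length two. If $\beta_1\geq 3$, we can extend it to a chain whose quiver has one
source, with a double arrow to one sink and a single arrow to another. Lemma \ref{wild} excludes this. Hence $\beta_1=2$ and
$\beta_0=1$. Thus $M$ is the quotient of $Q$ by two elements, and $v=d+2$. It is also a Cohen-Macaulay quotient ring of $R$,
so it is a regular ring $R/\p$. By our hypothesis, every prime $\p$ of dimension $d$ occurs in this way.

Suppose that there are two such primes $\p\neq\p'$, and let $N=R/\p\oplus R/\p'$. There are no non-zero maps between the two
summands, so $\sX(N)$ is semisimple. The chain $0\subset\sX(N)$ has a quiver with two sources, each joined to the sink by a
double arrow. This is excluded too. So $\p$ is unique, and every MCM module is free over $S=R/\p$. In particular, every
extension of $S$ by $S$ is an $S$-module, and splits. Hence $\Hom_S(\p/\p^2,S)=\Ext^1_R(S,S)=0$. It follows that
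$(\p/\p^2)_\p=0$, so $R_\p$ is a field and $e(R)=e(S)=1$.
\end{proof}

\section{Rings without maximal Buchsbaum modules}

Let $Y$ be a smooth connected complex projective surface and $H$ an ample, globally generated divisor. Put
$\sigma=K_Y^2-8\chi(\sO_Y)$, and let $R$ be the completion at the vertex of $\bigoplus_{t\geq 0}H^0(Y,\sO_Y(tH))$. It is a
normal domain of dimension three with an isolated singularity. Three sections of $\sO_Y(H)$ with no common zero make $R$ a
finite module of rank $H^2$ over $A=\mathbb C[[x_0,x_1,x_2]]$ (see \cite{A-C} and \cite{An}). The following is Theorem 1.2(a)
of \cite{A-C}, whose proof builds on an argument of Chen (\cite{Ch}).

\begin{theorem}{\bf(Anghel-Chindea)}\label{AC} Let $q\geq 1$ be an integer with $K_Y\cdot H<5qH^2$. Then every finitely
generated $R$-module $M$ satisfies
$$\ell(H^2_\m(M))\geq\frac{q(\sigma-q^2H^2)}{8}\,\rank_RM .$$
\end{theorem}

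We will apply it to Hirzebruch's surfaces $Y_n$, the resolved Kummer covers of the plane of exponent $n$ branched along the
six lines of a complete quadrangle. For $n\geq 6$ they carry an ample, globally generated divisor $H$ with
\begin{equation}\label{quad}
H^2=5n^3,\qquad \sigma=\frac{n^3(n^2-10)}{3},\qquad K_{Y_n}\sim(n-2)H
\end{equation}
(\cite{An}, Sections 4 and 5). Let $R_n$ be the corresponding ring.

A bound in the other direction comes from Horrocks' description (\cite{Ho}) of reflexive $A$-modules as second syzygies of
modules of finite length. Let $\n$ be the maximal ideal of $A$.

\begin{lemma}\label{upper} For each $s\geq 1$ there is a constant $c_s$ such that every reflexive $A$-module $L$ with
$\n^sH^2_\n(L)=0$ satisfies $\ell(H^2_\n(L))\leq c_s\rank_AL$. One can take $c_1=1/2$.
\end{lemma}
\begin{proof} Let $\rho=\rank_AL$. Since $L$ has depth at least two, it has a minimal resolution
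$0\to A^b\to A^{b+\rho}\to L\to 0$. The Matlis dual $U=\Ext^1_A(L,A)$ of $H^2_\n(L)$ therefore has a presentation
$$A^{b+\rho}\to A^b\to U\to 0$$
with entries in $\n$. As $\n^sU=0$, we have $\ell(U)\leq ab$, where $a=\binom{s+2}3$. Reducing the presentation modulo
$\n^{j+1}$ gives
$$\ell(U)\geq b\binom{j+3}3-(b+\rho)\binom{j+2}3=b\binom{j+2}2-\rho\binom{j+2}3 .$$
Choose $j$ with $\binom{j+2}2>a$. Then $b\leq\rho\binom{j+2}3$, and we can take $c_s=a\binom{j+2}3$. If $s=1$, then
$U=\mathbb C^b$ needs $3b$ relations, so $\ell(U)=b\leq\rho/2$.
\end{proof}

\begin{theorem}{\bf(Non-existence)}\label{none} Given $s\geq 1$, let $q\geq 2$ satisfy $q(q^2-1)>12c_s$, and let $R=R_{5q}$.
Then $\m^sH^2_\m(M)\neq 0$ for every $R$-module $M$ of dimension three.
\end{theorem}
\begin{proof} Suppose that $\m^sH^2_\m(M)=0$. The double dual $L$ of $M$ over $A$ is an $R$-module of the same positive rank.
The kernel of $M\to L$ has dimension at most two and its cokernel has dimension at most one. So $H^2_\m(M)\to H^2_\m(L)$ is
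onto. Hence $\n^s$ kills $H^2_\m(L)=H^2_\n(L)$, and by Lemma \ref{upper} this module has length at most $c_s\rank_AL$.

On the other hand, (\ref{quad}) gives $K_Y\cdot H=(5q-2)H^2$ and $\sigma=\frac13(5q^2-2)H^2$. Since
$\rank_AL=H^2\rank_RL$, Theorem \ref{AC} shows that
$$\ell(H^2_\m(L))\geq\frac{q(q^2-1)}{12}\,\rank_AL ,$$
a contradiction.
\end{proof}

\begin{corollary} For every $d\geq 3$ there is a complete normal local domain of dimension $d$ with no maximal Buchsbaum module.
In particular, Theorem \ref{main} and Corollary \ref{domain} fail if the existence of an MCM module is not assumed.
\end{corollary}
\begin{proof} Let $R$ be given by Theorem \ref{none} with $s=1$. It has no maximal Buchsbaum module, by (B1). If $N$ were a
maximal Buchsbaum module over $R[[w_1,\dots,w_{d-3}]]$, then $N/(w_1,\dots,w_{d-3})N$ would be one over $R$, by (B3). These
rings have finite Buchsbaum type. They are not regular, so their multiplicity is not one.
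\end{proof}

\begin{example} The ring $R_{11}$ already has no maximal Buchsbaum module. Here $H^2=5\cdot 11^3$, $\sigma=37\cdot 11^3$ and
$K_Y\sim 9H$, so Theorem \ref{AC} applies with $q=2$. For every $R_{11}$-module $L$ it gives
$$\ell(H^2_\m(L))\geq\tfrac{17}{20}\rank_AL .$$
The double dual of a maximal Buchsbaum module would have $\ell(H^2_\m(L))\leq\frac12\rank_AL$ by Lemma \ref{upper}.
\end{example}

\end{document}
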